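\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\ad}{ad}
\newcommand{\LL}{\mathcal L}

\title[Gevrey-class persistence for the Euler equations]{A short proof of Gevrey-class persistence up to the boundary for the Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kukavica and Vicol proved that Gevrey-class regularity persists for the three-dimensional Euler equations in a bounded Gevrey-class domain. We give a short proof, by taking Lie brackets of the vorticity equation with six fixed divergence-free vector fields. The resulting lower bound on the Gevrey-class radius decays exponentially in the time integral of the Lipschitz norm of the velocity, rather than in its square.
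\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $s\geq1$, and let $D\subset\mathbb R^3$ be a bounded domain whose boundary is locally the graph of a function of Gevrey-class $s$. An ideal fluid in $D$, with velocity $u$ and pressure $p$, obeys
\begin{align}
&\partial_tu+u\cdot\nabla u+\nabla p=0\quad\text{in }D,\tag{E.1}\label{E1}\\
&\ddiv u=0\quad\text{in }D,\tag{E.2}\\
&u\cdot n=0\quad\text{on }\partial D,\tag{E.3}\\
&u(0)=u_0,\tag{E.4}\label{E4}
\end{align}
where $n$ denotes the exterior unit normal. If $u_0\in H^r(D)$, with $r>5/2$, is divergence-free and tangent to $\partial D$, there is a unique solution $u\in C([0,T_*);H^r(D))$ on a maximal time interval (cf.~\cite{BoB,EM,T}). We set
\[
N(t)=\|u(t)\|_{W^{1,\infty}(D)},\qquad K(t)=\int_0^tN(t')\,dt'.
\]
A smooth function $v$ is of \emph{Gevrey-class $s$ with radius $\tau$} if, for some $M$,
\begin{equation}\label{eq:gevrey}
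\|\partial^\alpha v\|_{L^\infty(D)}\leq M\,\frac{|\alpha|!^s}{\tau^{|\alpha|}},\qquad\alpha\in\mathbb N_0^3.
\end{equation}
The case $s=1$ is real-analyticity. The question is whether $u(t)$ inherits \eqref{eq:gevrey} from $u_0$ for all $t<T_*$, and how fast the radius may shrink. The earlier work closest to ours is the following.
\begin{enumerate}
\item Persistence of analyticity goes back to Bardos, Benachour, and Zerner \cite{BBZ,BB}. Local analyticity was propagated by Alinhac and M\'etivier \cite{AM2} in the interior, and by Le Bail \cite{Lb} at the boundary.
\item On the torus, Levermore and Oliver \cite{LO} treated the Gevrey classes. Kukavica and Vicol obtained a radius which decays like $e^{-CK(t)}$ times a power of $1+t$, both on the torus \cite{KV1} and in a half-space \cite{KV2}. For analytic periodic data, Cappiello and Nicola \cite{CN} proved such a bound by induction on the number of derivatives.
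\item For a bounded Gevrey-class domain, Kukavica and Vicol \cite[Theorem~1.1]{KV3} proved persistence, with
\begin{equation}\label{eq:KV}
\tau(t)\geq c\,\tau_0\exp\bigl(-CK(t)^2\bigr)\exp\bigl(-C_0t-Ct^2\|u_0\|_{H^r}^2\bigr).
\end{equation}
Here $r\geq5$, the constants $c,C>0$ depend on the domain, and $C_0$ depends also on the Gevrey-class norm of $u_0$. They flatten the boundary, estimate the velocity and the pressure on nested sets carried by the flow, and restart whenever particles leave a chart. We know of no other proof of this theorem.
\item Later work concerns, among other topics, the Lagrangian radius \cite{CoKV}, the Mach limit in exterior domains \cite{JKL}, and conormal analyticity in a half-space \cite{IKS}.
\end{enumerate}

We measure the datum in the norm
\[
\|v\|_{G_\tau}=\sup_{\alpha\in\mathbb N_0^3}\frac{\tau^{(|\alpha|-3)_+}}{|\alpha|!^s}\,\|\partial^\alpha v\|_{L^2(D)},\qquad 0<\tau\leq1,
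\]
where $x_+=\max\{x,0\}$. Note that \eqref{eq:gevrey} implies $\|v\|_{G_\tau}\leq|D|^{1/2}M\tau^{-3}$. Our result reads as follows.

\begin{theorem}\label{thm:main}
Let $s\geq1$ and $r\geq5$, and let $D\subset\mathbb R^3$ be a bounded domain of Gevrey-class $s$. Assume that $u_0$ is divergence-free, tangent to $\partial D$, and of Gevrey-class $s$ with radius $\tau_0\leq1$. Then, for every $t<T_*$, the $H^r$ solution of \eqref{E1}--\eqref{E4} is of Gevrey-class $s$ with radius
\begin{equation}\label{eq:radius}
\tau(t)=\frac{\tau_0\,e^{-CK(t)}}{C\,(1+t\|u_0\|_{G_{\tau_0}})}.
\end{equation}
More precisely, $u(t)$ satisfies \eqref{eq:gevrey} with $\tau=\tau(t)$ and $M=C\tau_0^{-1}\|u_0\|_{G_{\tau_0}}e^{CK(t)}$. The constant $C$ depends only on $D$ and $s$.
\end{theorem}

\begin{remark}
Since $K\leq1+K^2$ and $1+x\leq e^x$, the radius \eqref{eq:radius} satisfies \eqref{eq:KV} with $C_0=\|u_0\|_{G_{\tau_0}}$, even without the $t^2$ term. If $\tau_0>1$, one applies the theorem with $\tau_0$ replaced by $1$. The same normalization is made in \cite[Section~6]{KV3}, where $\tau_0$ is first reduced below a constant determined by $\partial D$. We do not address the local-in-space result \cite[Theorem~3.4]{KV3}.
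\end{remark}

The difficulty is that an elliptic estimate of order $m$ may cost a factor $C^m$, which the Gronwall argument cannot afford. We use the div-curl estimate at high order only through its $H^1$ and $H^2$ versions, applied to iterated Lie brackets of $u$ with fixed divergence-free fields. These brackets are divergence-free, and they are tangent to $\partial D$ when the fields are. Moreover, the vorticity equation is itself a Lie bracket, so by the Jacobi identity it is differentiated with no error terms. Thus the proof needs no charts, particle trajectories, or pressure estimates, and it covers $[0,T_*)$ in one step.

Several ingredients are borrowed. Global analytic tangential fields were used by Komatsu \cite{Ko}, and later in \cite{CKV,JKL}. A small weight on the non-tangential derivatives appears in \cite{KV3,CKV}. Lie derivatives along divergence-free tangential fields were used by Lindblad \cite{Li} for Sobolev estimates in a free boundary problem. The induction against an explicit majorant follows \cite{AM1,CN}. Our contribution is to combine these into the two inequalities of Section~\ref{sec:apriori}.

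\subsection*{Organization of the paper}
Section~\ref{sec:notation} recalls the classical facts we use and introduces the vector fields. In Section~\ref{sec:apriori} we state Lemmas~\ref{lem:transport} and~\ref{lem:elliptic} and deduce Theorem~\ref{thm:main} from them. Sections~\ref{sec:transport} and~\ref{sec:elliptic} contain the proofs of these lemmas. The appendix gives an elementary bound for products of first-order operators.

\section{Notation and preliminary remarks}\label{sec:notation}

Norms are taken over $D$ unless another set is shown, and $\|v\|_{H^k}^2=\sum_{|\alpha|\leq k}\|\partial^\alpha v\|_{L^2}^2$. The letter $C$ stands for constants which depend only on $D$ and $s$.

\subsection*{Classical estimates}
Every smooth divergence-free field $v$ on $\bar D$ satisfies the div-curl estimate (cf.~\cite{BoB,CS})
\begin{equation}\label{eq:divcurl}
\|v\|_{H^k}\leq C\bigl(\|\curl v\|_{H^{k-1}}+\|v\cdot n\|_{H^{k-1/2}(\partial D)}+\|v\|_{L^2}\bigr),\qquad1\leq k\leq5.
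\end{equation}
Since $u_0$ is smooth, $u$ is smooth on $\bar D\times[0,T_*)$ (cf.~\cite{FFT}), and it obeys the usual energy estimate (cf.~\cite{F})
\begin{equation}\label{eq:energy}
\|u(t)\|_{H^k}\leq Ce^{CK(t)}\|u_0\|_{H^k},\qquad1\leq k\leq5.
\end{equation}
Indeed, with $\omega=\curl u$, the vorticity equation and the Gagliardo--Nirenberg inequality give $\frac d{dt}\|\omega\|_{H^{k-1}}\leq CN\|u\|_{H^k}$. Then \eqref{eq:energy} follows from \eqref{eq:divcurl}, the conservation of $\|u\|_{L^2}$, and the Gronwall lemma.

\subsection*{The vector fields}
Fix a function $\rho$ of Gevrey-class $s$ on $D$ such that $\rho=0$ and $\nabla\rho\neq0$ on $\partial D$. If $s>1$, we obtain $\rho$ by gluing local defining functions, positive on the side of $D$, with nonnegative Gevrey-class cut-offs. If $s=1$, we solve $-\Delta\rho=1$ in $D$ with $\rho=0$ on $\partial D$. The solution of this Dirichlet problem in an analytic domain is analytic on $\bar D$ by \cite{MN}, and $\nabla\rho\neq0$ on $\partial D$ by the Hopf lemma.

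With $e_1,e_2,e_3$ the standard basis, let
\[
Z_i=e_i\times\nabla\rho,\qquad i=1,2,3.
\]
These fields are divergence-free and of Gevrey-class $s$. At each point of $\partial D$ they are tangent to $\partial D$ and span the tangent plane. We write $\LL_Xv=[X,v]=X\cdot\nabla v-v\cdot\nabla X$ for the Lie bracket. The spanning property and the trace theorem give
\[
\|v\|_{H^{3/2}(\partial D)}\leq C\max_i\|Z_i\cdot\nabla v\|_{H^{1/2}(\partial D)}+C\|v\|_{H^{1/2}(\partial D)}\leq C\max_i\|[Z_i,v]\|_{H^1}+C\|v\|_{H^1}.
\]
Hence, by \eqref{eq:divcurl} with $k=2$, there is $C_*\geq1$ such that
\begin{equation}\label{eq:H2}
\|v\|_{H^2}\leq C_*\Bigl(\max_i\|[Z_i,v]\|_{H^1}+\max_i\|\curl\partial_iv\|_{L^2}+\|v\|_{H^1}\Bigr)
\end{equation}
for all smooth divergence-free $v$, with no boundary condition. We fix once and for all
\[
\epsilon=\frac1{2C_*},\qquad\mathcal A=\{Z_1,\,Z_2,\,Z_3,\,\epsilon e_1,\,\epsilon e_2,\,\epsilon e_3\}.
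\]

\subsection*{Words and norms}
A \emph{word} of length $|w|=m\geq0$ is a sequence $w=(X_1,\dots,X_m)$ of elements of $\mathcal A$, and we set
\[
v_w=\LL_{X_1}\cdots\LL_{X_m}v.
\]
When $w$ is fixed and $S\subset\{1,\dots,m\}$, we write $v_S$ and $v_{S^c}$ for the fields associated with the subwords formed by the positions in $S$ and outside $S$, in their original order.

The bracket of two divergence-free fields is divergence-free, and the bracket of two fields tangent to $\partial D$ is tangent to $\partial D$. Therefore
\begin{equation}\label{eq:structure}
\ddiv u_w=0\ \text{ for every }w,\qquad u_w\cdot n=0\ \text{ on }\partial D\ \text{ if }w\text{ contains only }Z_1,Z_2,Z_3.
\end{equation}
The quantities to be estimated are
\[
U_m(t)=\max_{|w|\leq m}\bigl(\|u_w(t)\|_{H^1}+\|\omega_w(t)\|_{L^2}\bigr),\qquad V_m(t)=\max_{|w|=m}\|\omega_w(t)\|_{L^2}.
\]
Since $\LL_{\epsilon e_i}=\epsilon\partial_i$, we have
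\begin{equation}\label{eq:shift}
\|u_w\|_{H^{k+1}}+\|\omega_w\|_{H^k}\leq CU_{|w|+k},\qquad0\leq k\leq4.
\end{equation}
In particular, $C^{-1}\|u\|_{H^{m+1}}\leq U_m\leq C\|u\|_{H^{m+1}}$ for $m\leq4$.

\section{Gevrey-class a priori estimates}\label{sec:apriori}

The first lemma propagates the vorticity, and the second recovers the velocity from it. In both, the constants are independent of $m$.

\begin{lemma}\label{lem:transport}
For $m\geq1$ and $t<T_*$, we have
\[
V_m(t)\leq V_m(0)+C\int_0^t\Bigl(mNU_m+\sum_{1\leq k\leq m/2}\binom{m+1}{k+1}U_{k+2}U_{m-k}\Bigr)\,dt'.
\]
\end{lemma}

\begin{lemma}\label{lem:elliptic}
There is $R=R(D,s)\geq1$ such that, for $m\geq1$ and $t<T_*$,
\[
U_m\leq C(V_m+\mathcal R_m),\qquad\text{where}\quad\mathcal R_m=\sum_{j=1}^m\binom mjR^jj!^s\,U_{m-j}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Q=\|u_0\|_{G_{\tau_0}}$, which we may assume to be positive. Let $L\geq1$ be a large parameter, depending only on $D$ and $s$. The constants $C$ below do not depend on $L$ or $m$. Define
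\[
A(t)=\frac{LQ}{\tau_0}\,e^{LK(t)},\qquad\lambda(t)=\frac L{\tau_0}(1+LQt)\,e^{LK(t)},
\]
so that $\lambda\geq L$ and $\dot\lambda=L(N\lambda+A)$. We prove by induction on $m\geq0$ that
\begin{equation}\label{eq:claim}
U_m\leq B_m:=A\,\mu_m\,\lambda^{(m-3)_+}\quad\text{on }[0,T_*),\qquad\text{where}\quad\mu_m=\frac{m!^s}{(m+1)^3}.
\end{equation}

\smallskip\noindent\emph{The datum and the low orders.}
We apply Lemma~\ref{lem:products} to $u_0$ and the operators $\partial_i$, $\curl$, and $\LL_X$ with $X\in\mathcal A$. At most $m+1$ operators occur in $U_m$, so
\[
U_m(0)\leq C^{m+1}\mu_m\,\tau_0^{-1-(m-3)_+}Q=C^{m+1}L^{-1-(m-3)_+}B_m(0).
\]
Since $1+(m-3)_+\geq(m+1)/4$, for large $L$ this gives
\begin{equation}\label{eq:datum}
U_m(0)\leq CL^{-1/4}B_m(0),\qquad m\geq0.
\end{equation}
For $m\leq4$, \eqref{eq:energy} gives $U_m(t)\leq Ce^{CK(t)}U_m(0)$, while $B_m(t)\geq e^{LK(t)}B_m(0)$. Thus \eqref{eq:claim} holds for $m\leq4$ if $L$ is large.

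\smallskip\noindent\emph{The two sums.}
Let $m\geq5$, and assume \eqref{eq:claim} for all smaller indices. For $1\leq j\leq m$ we have
\[
\binom mjj!^s\,\frac{\mu_{m-j}}{\mu_m}=\binom mj^{1-s}\Bigl(\frac{m+1}{m-j+1}\Bigr)^3\leq(j+1)^3
\]
and $(m-3)-(m-j-3)_+=\min\{j,m-3\}\geq j/4$. Hence, for large $L$,
\begin{equation}\label{eq:linear}
\mathcal R_m\leq B_m\sum_{j\geq1}(j+1)^3(RL^{-1/4})^j\leq CL^{-1/4}B_m.
\end{equation}
Next let $1\leq k\leq m/2$. Both $k+2$ and $m-k$ lie between $3$ and $m-1$, so
\[
U_{k+2}U_{m-k}\leq\frac{\mu_{k+2}\,\mu_{m-k}}{\mu_m}\,\frac A\lambda\,B_m.
\]
Since $\binom mk\geq2^k$, the number $q=(k+2)!\,(m-k)!/m!=(k+1)(k+2)\binom mk^{-1}$ is at most $3$. Thus $q^s\leq Cq$, and
\[
\binom{m+1}{k+1}\frac{\mu_{k+2}\,\mu_{m-k}}{\mu_m}=\frac{m+1}{k+1}\binom mk\frac{q^s\,(m+1)^3}{(k+3)^3(m-k+1)^3}\leq\frac{Cm}{(k+3)^2}.
\]
Summing in $k$, we get
\begin{equation}\label{eq:quadratic}
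\sum_{1\leq k\leq m/2}\binom{m+1}{k+1}U_{k+2}U_{m-k}\leq Cm\,\frac A\lambda\,B_m.
\end{equation}

\smallskip\noindent\emph{Closing the induction.}
Fix $T<T_*$, and let $\beta=\max_{[0,T]}U_m/B_m$, which is finite because $u$ is smooth. As $A$ is nondecreasing,
\[
\dot B_m\geq(m-3)\frac{\dot\lambda}\lambda B_m\geq\frac{2L}5\,m\Bigl(N+\frac A\lambda\Bigr)B_m.
\]
Therefore Lemma~\ref{lem:transport}, \eqref{eq:datum}, and \eqref{eq:quadratic} imply, for $t\leq T$,
\[
V_m(t)\leq CL^{-1/4}B_m(0)+\frac{C(1+\beta)}L\int_0^t\dot B_m\,dt'\leq CL^{-1/4}(1+\beta)B_m(t).
\]
By Lemma~\ref{lem:elliptic} and \eqref{eq:linear}, it follows that $\beta\leq CL^{-1/4}(1+\beta)$. We fix $L$ so large that the preceding requirements hold and $CL^{-1/4}\leq1/2$. Then $\beta\leq1$, which proves \eqref{eq:claim}.

Finally, let $|\alpha|=m$. Then $\epsilon^m\partial^\alpha u=u_w$ for a word $w$ of length $m$. By the embedding $H^2\subset L^\infty$, \eqref{eq:shift}, and \eqref{eq:claim},
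\[
\|\partial^\alpha u\|_{L^\infty}\leq C\epsilon^{-m}U_{m+1}\leq CA\,(m+1)!^s\Bigl(\frac\lambda\epsilon\Bigr)^m\leq CA\,m!^s\Bigl(\frac{2^s\lambda}\epsilon\Bigr)^m.
\]
In view of the definitions of $A$ and $\lambda$, this is the assertion of the theorem.
\end{proof}

\section{The vorticity estimate}\label{sec:transport}

\begin{proof}[Proof of Lemma~\ref{lem:transport}]
The vorticity equation is $\partial_t\omega+[u,\omega]=0$. By the Jacobi identity, $\LL_X[u,\omega]=[\LL_Xu,\omega]+[u,\LL_X\omega]$. For a word $w$ of length $m$ we thus have $\partial_t\omega_w+\sum_S[u_S,\omega_{S^c}]=0$, that is,
\begin{equation}\label{eq:vorticity}
\partial_t\omega_w+u\cdot\nabla\omega_w=\sum_S\omega_{S^c}\cdot\nabla u_S-\sum_{S\neq\emptyset}u_S\cdot\nabla\omega_{S^c}=:F_w.
\end{equation}
Since $u$ is divergence-free and tangent to $\partial D$,
\[
\|\omega_w(t)\|_{L^2}\leq\|\omega_w(0)\|_{L^2}+\int_0^t\|F_w\|_{L^2}\,dt'.
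\]

To estimate $F_w$, we say that $f$ has \emph{level $k$} if, for some word $z$, it is one of
\[
\omega_z\ \text{ or }\ \nabla u_z\ \text{ with }|z|=k,\qquad u_z\ \text{ with }|z|=k+1,\qquad\nabla\omega_z\ \text{ with }|z|=k-1.
\]
By \eqref{eq:shift} and the embedding $H^2\subset L^\infty$, such a function satisfies
\[
\|f\|_{L^2}\leq CU_k,\qquad\|f\|_{L^\infty}\leq CU_{k+2}.
\]
(For $u_z$, first estimate the outermost bracket by $\|\LL_Xv\|_{H^l}\leq C\|v\|_{H^{l+1}}$, with $l=0,2$.) The functions of level $0$ are $\omega$, $\nabla u$, and $[X,u]$ with $X\in\mathcal A$, and for these we also have $\|f\|_{L^\infty}\leq CN$.

Each term of $F_w$ is the product of a velocity factor of some level $k\in\{0,\dots,m\}$ and a vorticity factor of level $m-k$. For a given $k$ there are $\binom mk+\binom m{k+1}=\binom{m+1}{k+1}$ such terms. We place the factor of lower level in $L^\infty$ and the other one in $L^2$. The $m+2$ terms with $k=0$ or $k=m$ are each bounded by $CNU_m$. For $1\leq k\leq m/2$, the terms with velocity level $k$ or $m-k$ are each bounded by $CU_{k+2}U_{m-k}$, and their number is at most
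\[
\binom{m+1}{k+1}+\binom{m+1}k\leq2\binom{m+1}{k+1}.
\]
Summing these bounds and taking the maximum over $w$ gives the lemma.
\end{proof}

\section{The div-curl estimate}\label{sec:elliptic}

We first commute a word with a first-order operator.

\begin{lemma}\label{lem:commute}
There is $R=R(D,s)\geq1$ such that, for $P\in\{\curl,\partial_1,\partial_2,\partial_3\}$, $k\in\{0,1\}$, every word $w$, and every smooth field $v$,
\[
\|(Pv)_w-P(v_w)\|_{H^k}\leq\sum_{S\neq\emptyset}R^{|S|}\,|S|!^s\,\|v_{S^c}\|_{H^{k+1}}.
\]
\end{lemma}

\begin{proof}
Let $\ad_XP=\LL_XP-P\LL_X$. Induction on the length of $w=(X_1,\dots,X_m)$ gives
\begin{equation}\label{eq:leibniz}
(Pv)_w=\sum_SP_S(v_{S^c}),
\end{equation}
where $P_\emptyset=P$ and $P_S=\ad_{X_{i_1}}\cdots\ad_{X_{i_j}}P$ for $S=\{i_1<\dots<i_j\}$.

Write $\LL_X=X\cdot\nabla-J$, where $J$ is the Jacobian matrix of $X$. For any operator $P=\sum_lP^l\partial_l+P^0$ with $3\times3$ matrix coefficients, where $l$ runs from $1$ to $3$, we have
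\begin{align*}
\ad_XP&=\sum_l\Bigl(X\cdot\nabla P^l+P^lJ-JP^l-\sum_i(\partial_iX^l)P^i\Bigr)\partial_l\\
&\qquad+X\cdot\nabla P^0+P^0J-JP^0+\sum_lP^l\,\partial_lJ.
\end{align*}
So $\ad_XP$ is again of first order, and $\ad_X$ acts on the array $(P^0,\dots,P^3)$ as a linear first-order differential operator with Gevrey-class $s$ coefficients. We apply Lemma~\ref{lem:products}, with $\tau=1$, to these six operators together with $\partial_1,\partial_2,\partial_3$, and to the constant array of $P$. It shows that the coefficients of $P_S$, where $|S|=j$, are bounded by $C^{j+3}(j+3)!^s$ in $H^3$, and hence in $W^{1,\infty}$. For $j\geq1$ and a suitable $R$, we obtain $\|P_Sf\|_{H^k}\leq R^jj!^s\|f\|_{H^{k+1}}$. The lemma now follows from \eqref{eq:leibniz}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:elliptic}]
Let $a=\max_{|w|=m}\|u_w\|_{H^1}$. Since $U_{m-1}\leq\mathcal R_m$, it is enough to show that every word $w$ of length $m$ satisfies
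\begin{equation}\label{eq:goal}
\|u_w\|_{H^1}\leq\frac a2+C(V_m+\mathcal R_m).
\end{equation}
By Lemma~\ref{lem:commute} with $P=\curl$ and $k=0$,
\begin{equation}\label{eq:curl}
\|\curl u_z\|_{L^2}\leq V_m+\mathcal R_m\qquad\text{for all words $z$ of length $m$.}
\end{equation}

Suppose first that $w$ contains only $Z_1,Z_2,Z_3$. By \eqref{eq:structure}, the field $u_w$ is divergence-free and tangent to $\partial D$. Also, $\|u_w\|_{L^2}\leq CU_{m-1}$. Thus \eqref{eq:goal} follows from \eqref{eq:curl} and \eqref{eq:divcurl} with $k=1$.

Otherwise $w=(w_1,\epsilon e_i,w_2)$ for some $i$ and some words $w_1,w_2$. Let $w'=(w_1,w_2)$, which has length $m-1$. We have $u_w=\epsilon(\partial_iu_{w_2})_{w_1}$, and we apply Lemma~\ref{lem:commute} to the word $w_1$, with $P=\partial_i$, $k=1$, and $v=u_{w_2}$. Deleting $j$ letters from $w_1$ leaves a field $u_z$ with $|z|=m-1-j$, and $\|u_z\|_{H^2}\leq CU_{m-j}$ by \eqref{eq:shift}. There are at most $\binom mj$ ways to do so, whence
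\begin{equation}\label{eq:move}
\|u_w\|_{H^1}\leq\epsilon\|\partial_iu_{w'}\|_{H^1}+C\mathcal R_m\leq\epsilon\|u_{w'}\|_{H^2}+C\mathcal R_m.
\end{equation}
Now we use \eqref{eq:H2} for the divergence-free field $u_{w'}$. Each of $[Z_l,u_{w'}]$ and $\epsilon\partial_lu_{w'}$ is of the form $u_z$ with $|z|=m$. Since $\epsilon C_*=1/2$, we obtain from \eqref{eq:curl} that
\[
\epsilon\|u_{w'}\|_{H^2}\leq\frac a2+C_*(V_m+\mathcal R_m)+\frac12U_{m-1}.
\]
Together with \eqref{eq:move}, this proves \eqref{eq:goal}.
\end{proof}

\appendix
\section{Products of first-order operators}

\begin{lemma}\label{lem:products}
Let $\mathcal T$ be a finite set of linear differential operators of order at most one, acting on $\mathbb R^d$-valued functions on $D$, with matrix coefficients of Gevrey-class $s$. There is $C=C(\mathcal T,s)$ such that
\[
\|\Lambda_1\cdots\Lambda_mF\|_{L^2}\leq C^m\,m!^s\,\tau^{-(m-3)_+}\|F\|_{G_\tau}
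\]
for all $m\geq0$, all $\Lambda_1,\dots,\Lambda_m\in\mathcal T$, and all $0<\tau\leq1$.
\end{lemma}

\begin{proof}
We may assume that $\|F\|_{G_\tau}=1$. Choose $\sigma\in(0,1]$ so that every coefficient $c$ of an operator in $\mathcal T$ satisfies $\|\partial^\gamma c\|_{L^\infty}\leq C|\gamma|!^s(2\sigma)^{-|\gamma|}$ for all $\gamma$. The sequence $W_l=l!^s(\sigma\tau)^{-(l-3)_+}$ is nondecreasing. We show by induction on $m$ that, for a suitable $C_1$,
\[
\|\partial^\alpha\Lambda_1\cdots\Lambda_mF\|_{L^2}\leq C_1^m\,W_{m+|\alpha|}\qquad\text{for all }\alpha.
\]
The lemma is the case $\alpha=0$.

For $m=0$ the bound follows from the definition of the norm. Let $m\geq1$ and $l=m+|\alpha|$. The Leibniz rule and the induction hypothesis for $\Lambda_2\cdots\Lambda_mF$ give
\[
\|\partial^\alpha\Lambda_1\cdots\Lambda_mF\|_{L^2}\leq CC_1^{m-1}\sum_{j=0}^{|\alpha|}\binom{|\alpha|}j\frac{j!^s}{(2\sigma)^j}\,W_{l-j}.
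\]
We have $\binom{|\alpha|}jj!^s(l-j)!^s\leq l!^s$ and $(l-3)_+-(l-j-3)_+\geq(j-3)_+$. Hence the $j$-th term of the sum is at most $2^{-j}\sigma^{-3}W_l$, and the induction closes with $C_1=2C\sigma^{-3}$.
\end{proof}

\end{document}
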